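\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Blow-up for Hall-MHD in a pulsed uniform field]{Finite time blow-up for the Hall-MHD system in a pulsed uniform magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the viscous Hall-MHD system with resistivity $(-\Delta)^\alpha$ on a flat torus of dimension $d=2$ (the $2\frac12$-dimensional system) or $d=3$, in a uniform applied magnetic field whose strength depends on time. Such a field does no work and cancels from the $H^s$ energy estimates. For $1\le\alpha<1+\frac d4$ and almost every torus, we construct smooth data and an unbounded train of pulses of the field for which magnetic energy reaches infinite frequency in finite time. The classical resistivity $\alpha=1$ is included. On every torus, the same happens for the system with no applied field if the Fourier phases are reset at discrete times. Hence no a priori estimate closed in terms of the energy spectra can prove global regularity. The range of $\alpha$ is sharp for the $2\frac12$-dimensional system, and for the electron MHD in both dimensions.

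\bigskip

CLASSIFICATION CODE: 35B44, 35Q35, 76W05.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the incompressible Hall-magneto-hydrodynamics (Hall-MHD) system in a uniform applied field,
\begin{equation}\label{HMHD}
\begin{split}
u_t+u\cdot\nabla u-B\cdot\nabla b+\nabla p-\nu\Delta u=0,\\
b_t+u\cdot\nabla b-B\cdot\nabla u+\nabla\times((\nabla\times b)\times B)+\mu(-\Delta)^\alpha b=0,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad B=K(t)\e+b,
\end{split}
\end{equation}
and its static-ion reduction, the electron MHD
\begin{equation}\label{EMHD}
b_t+\nabla\times((\nabla\times b)\times B)+\mu(-\Delta)^\alpha b=0,\qquad \nabla\cdot b=0.
\end{equation}
The velocity $u$ and the induced magnetic field $b$ are $\R^3$-valued, mean zero functions on a flat torus $\T$ of dimension $d\in\{2,3\}$. The case $d=2$ is the $2\frac12$-dimensional system. The constants $\nu,\mu$ are positive, the Hall coefficient is normalized to one, and the physical resistivity is $\alpha=1$. The applied field has a fixed direction $\e\in\R^d$, $|\e|=1$, and strength $K(t)$. For constant $K$ the pair $(u,B)$ solves the usual Hall-MHD system; in general it solves that system with the spatially constant source $K'(t)\e$ in the induction equation. Whatever $K$ is, smooth solutions satisfy
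\begin{equation}\label{energy}
\frac12\frac d{dt}\left(\|u\|_2^2+\|b\|_2^2\right)+\cD=0,\qquad \cD=\nu\|\nabla u\|_2^2+\mu\|(-\Delta)^{\frac\alpha2}b\|_2^2 .
\end{equation}
More generally, $K$ does not appear in the evolution of $\|u\|_{H^s}^2+\|b\|_{H^s}^2$ for any $s$.

The local theory for $K=0$ is well developed. Chae, Degond and Liu \cite{CDL} proved local well-posedness of smooth solutions. Dai lowered the regularity of $b$ to $H^r$ with $r>\frac d2$, first in \cite{D1} and then with a rougher velocity in \cite{D2}; critical spaces were treated by Danchin and Tan \cite{DT}. The threshold comes from the scaling of \eqref{EMHD}, whose critical Sobolev index is
\[
s_\alpha=\tfrac d2+2-2\alpha .
\]
The energy is supercritical exactly when $\alpha<1+\frac d4$.

The main question left by this theory is whether the Hall term can overcome the resistivity. It is posed most cleanly for $d=2$, where the MHD system without the Hall term is globally regular. Global regularity of the $2\frac12$-dimensional Hall-MHD system is a well-known open problem, see \cite{CL,RY}. Partial regularity \cite{CWo} and eventual regularity \cite{JS} are known, and global regularity is known under hyper-resistivity, see \cite{RY} and, for $d=3$, \cite{Wan}. Singularities have been found without resistivity \cite{CWe}, for a forced electron MHD \cite{D4}, and for dyadic models \cite{D3}. The recent blow-up constructions for the Navier-Stokes equation (see \cite{OA,LR} and the announcements reported in \cite{LR}) give singular solutions of the three dimensional system with $b=0$. The Hall term plays no part in them, and they do not bear on $d=2$ or on \eqref{EMHD}.

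We show that the exact Hall nonlinearity does overcome the resistivity, in the entire supercritical range, once it is steered by the applied field. We write the frequency lattice of $\T$ as $\Gamma=A\Z^d$; ``almost every torus'' refers to Lebesgue measure on the matrices $A$.

\begin{Theorem}\label{thm}
Let $d\in\{2,3\}$ and $1\le\alpha<1+\frac d4$. For almost every torus the following holds. Given smooth, divergence free, mean zero $(u_0,b_0)$, $s<s_\alpha$ and $\varepsilon\in(0,1)$, there are a divergence free trigonometric polynomial $\tilde b$ with $0<\|\tilde b\|_{H^s}<\varepsilon$, a time $0<T<\varepsilon$, and a function
\[
0\le K\in C^\infty([0,T))\cap\bigcap_{0<p<1}L^p(0,T),
\]
such that the solution of \eqref{HMHD} with data $(u_0,b_0+\tilde b)$ is smooth on $[0,T)$ and
\begin{equation}\label{escape}
\liminf_{t\to T}\sum_{|k|\ge R}|\hat b(k,t)|^2\ge(1-\varepsilon)\|\tilde b\|_2^2\qquad\text{for every }R>0.
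\end{equation}
In particular $\|b(t)\|_{H^r}\to\infty$ as $t\to T$, for every $r>0$. The same statement holds for \eqref{EMHD}.
\end{Theorem}

For $u_0=b_0=0$, all but an $\varepsilon$ fraction of the initial energy escapes to infinite frequency, and by \eqref{energy} none of it is supplied from outside. The second theorem concerns the equations with no applied field.

\begin{Theorem}\label{thm-reset}
Let $\T$ be any flat torus, and let $d,\alpha,u_0,b_0,s,\varepsilon$ be as above. There are $\tilde b$ and $T$ as above, times $0=\tau_0<\tau_1<\cdots\to T$, and a pair $(u,b)$ with data $(u_0,b_0+\tilde b)$ such that
\begin{itemize}
\item[(i)] on each $[\tau_j,\tau_{j+1})$, $(u,b)$ is the restriction of a smooth solution on $[\tau_j,\tau_{j+1}]$ of \eqref{HMHD} with $K=0$;
\item[(ii)] $|\hat u(k,t)|$ and $|\hat b(k,t)|$ are continuous on $[0,T)$ for every $k$;
\item[(iii)] \eqref{escape} holds.
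\end{itemize}
The same statement holds for \eqref{EMHD}.
\end{Theorem}

\begin{Corollary}\label{cor}
Let $1\le\alpha<1+\frac d4$. Let $\Phi$ be a finite nonnegative functional on smooth fields which depends only on the numbers $|\hat u(k)|,|\hat b(k)|$. Suppose that every smooth solution of \eqref{HMHD} with $K=0$ satisfies
\begin{equation}\label{gron}
\Phi(t_2)\le\Phi(t_1)\exp\int_{t_1}^{t_2}C(1+\cD)\,dt,\qquad t_1<t_2,
\end{equation}
where $C$ is a nondecreasing function of the energy. Then some sublevel set of $\Phi$ is unbounded in $H^r$ for every $r>0$. The same holds for \eqref{EMHD}.
\end{Corollary}

The corollary covers every function of Sobolev norms and $L^2$-based Besov norms of $u$ and $b$. It therefore rules out a global estimate of the form \eqref{gron} for the quantities used in \cite{D1,D2}, whichever cancellations of the Hall term are exploited. For $\alpha=1$ the data in both theorems are dense in $H^s$ for all $s<\frac d2$, which complements the condition $r>\frac d2$ in those papers.

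Both the restriction on $\alpha$ and the Hall term are necessary. For $K=0$ this is the standard theory quoted above.

\begin{Proposition}\label{prop}
Consider \eqref{EMHD} with $\alpha\ge1+\frac d4$, or \eqref{HMHD} with $d=2$ and $\alpha\ge\frac32$, or \eqref{HMHD} with $d=2$, $\alpha\ge1$ and the Hall term deleted. For every integer $m\ge1$ the squared $H^m$ norm of a smooth solution satisfies \eqref{gron}, with a constant independent of $K$. Hence no blow-up occurs, for any $K$ or any resets as in Theorem \ref{thm-reset}.
\end{Proposition}

We stress what is not proved. The function $K$ is unbounded near $T$, and we do not obtain $K\in L^1(0,T)$. Whether blow-up occurs for constant $K$, for $d=2$ or for \eqref{EMHD}, remains open. Corollary \ref{cor} does not exclude arguments that use more than the spectra, such as the maximum principle for the magnetic flux function.

The proof rests on the dispersion of whistler waves. A pulse rotates each wave by an angle proportional to its frequency, and on a generic torus the frequencies of non-parallel waves are rationally independent. A rapid train of pulses therefore replaces the nonlinearity by an average over phases, and the averaging measure is at our disposal. We choose it so that only certain triads between two neighbouring shells survive, all carrying energy upward. A shell at frequency $\lambda$ then hands its energy $E$ to the next one in a time of order $\lambda^{-2-d/2}E^{-1/2}$, up to a logarithm. This is shorter than the resistive time $\lambda^{-2\alpha}$ at high frequency precisely when $\alpha<1+\frac d4$. The weights are adapted to the amplitudes actually present, so only a lower bound on them has to be propagated.

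The idea of a barrier obtained by averaging a nonlinearity over isometries is due to Tao \cite{Ta}; see also Miller \cite{Mi} for a model with a restricted set of modes. In those works the nonlinear term is changed, while here it is kept and the averaging is produced by a physical linear term. We use the helical decomposition of Waleffe \cite{Wa}, in the form given for Hall-MHD by Galtier \cite{Ga}. The role of triad phases in the energy flux is studied in \cite{MB}. Realizing convex combinations of vector fields by fast switching is a classical device of control theory, applied to fluids in \cite{AS}.

\bigskip

\section{Preliminaries}
\label{sec:pre}

\subsection{Notation}
Integrals over $\T$ are normalized, so that $\|f\|_2^2=\sum_{k\in\Gamma}|\hat f(k)|^2$. We regard $\R^2$ as a subspace of $\R^3$. Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $\Gamma,\nu,\mu,\alpha$. We assume $\e\cdot k\ne0$ for all $k\in\Gamma\setminus\{0\}$. This is true for almost every torus, and in Theorem \ref{thm-reset} we are free to choose $\e$ so that it holds. A nonzero $k\in\Gamma$ is \emph{primitive} if it is not a multiple $jk'$ with $k'\in\Gamma$ and $j\geq2$. By a \emph{line} we mean a set $\Z k\setminus\{0\}$ with $k$ primitive.

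With $U=(u,b)$ and the Leray projection $\mathbb P$, system \eqref{HMHD} reads
\begin{equation}\label{abstract}
U_t=K(t)\cL U+F(U),\qquad F(U)=Q(U,U)-\cA U,
\end{equation}
where $Q$ is symmetric and bilinear, and
\begin{equation}\notag
\begin{split}
\cL U&=\e\cdot\nabla\,(b,\ u-\nabla\times b),\qquad \cA U=(-\nu\Delta u,\ \mu(-\Delta)^\alpha b),\\
Q(U,U)&=\big(\mathbb P[u\times(\nabla\times u)+(\nabla\times b)\times b],\ \nabla\times[(u-\nabla\times b)\times b]\big).
\end{split}
\end{equation}
For \eqref{EMHD} we delete $u$ and the first component throughout; the two systems are treated together. The operator $\cL$ is skew-adjoint in every $H^m$. Thus the energy method of \cite{CDL} gives, for smooth data and smooth $K$, a unique smooth solution, which persists as long as its $H^3$ norm stays bounded.

\subsection{Helical waves}
For $k\neq0$ and $\sigma=\pm1$ fix unit vectors $h_k^\sigma\in\mathbb C^3$ with
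\[
ik\times h_k^\sigma=\sigma|k|h_k^\sigma,\qquad h_{-k}^\sigma=\overline{h_k^\sigma}.
\]
On the fields $(c_1h_k^\sigma,c_2h_k^\sigma)e^{ik\cdot x}$ the operator $\cL$ acts by the matrix $i(\e\cdot k)\left(\begin{smallmatrix}0&1\\1&-\sigma|k|\end{smallmatrix}\right)$. Put $\Omega(r)=\frac12(\sqrt{r^2+4}+r)$. One eigenfunction is the \emph{whistler}
\begin{equation}\label{whistler}
\phi_k^\sigma=\frac{(\epsilon h_k^\sigma,\,h_k^\sigma)}{\sqrt{1+\epsilon^2}}\,e^{ik\cdot x},\qquad \epsilon=-\frac{\sigma}{\Omega(|k|)},
\end{equation}
with eigenvalue $i\omega$ and frequency $\omega=-\sigma(\e\cdot k)\Omega(|k|)$. The other one is the \emph{cyclotron wave}, with frequency $\sigma(\e\cdot k)/\Omega(|k|)$. For \eqref{EMHD} there are only whistlers, with $\epsilon=0$ and $\Omega(r)=r$. These \emph{modes} form an orthonormal basis of the complex divergence free fields of mean zero. For whistlers with $|k|\ge1$,
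\begin{equation}\label{gamma}
0<\gamma_k:=\langle\cA\phi_k^\sigma,\phi_k^\sigma\rangle\lesssim|k|^{2\alpha}.
\end{equation}

For three modes, the integral $\int Q(\phi_2,\phi_3)\cdot\phi_1\,dx$ (with no complex conjugation) vanishes unless $k_1+k_2+k_3=0$. It also vanishes if the $k_j$ are parallel, since $Q(U,U)=0$ for a mean zero divergence free field depending on one coordinate. So only triads on three distinct lines interact.

\begin{Lemma}\label{le-triad}
Let $\phi_j$ be whistlers with non-parallel wave vectors, $k_1+k_2+k_3=0$ and $|k_j|\sim\lambda\ge1$. Put $\kappa_j=\sigma_j|k_j|$ and $v=\det(h_1,h_2,h_3)$. Then
\begin{equation}\label{coef}
2\int Q(\phi_2,\phi_3)\cdot\phi_1\,dx=v\,c,\qquad c\in\R,\quad c=-\kappa_1(\kappa_2-\kappa_3)+O(1),
\end{equation}
and
\begin{equation}\label{vol}
|v|=\frac{|k_1\times k_2|\,|\kappa_1+\kappa_2+\kappa_3|}{2^{3/2}|k_1||k_2||k_3|}>0 .
\end{equation}
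\end{Lemma}

\begin{proof}
Since $\nabla\times\phi_j=\kappa_j\phi_j$ componentwise, substituting \eqref{whistler} into $Q$ gives
\[
c=\frac{\epsilon_1(1-\epsilon_2\epsilon_3)(\kappa_2-\kappa_3)+\kappa_1(\epsilon_2-\epsilon_3)-\kappa_1(\kappa_2-\kappa_3)}{\prod_j\sqrt{1+\epsilon_j^2}},
\]
and $\epsilon_j=O(\lambda^{-1})$. Let $\mathbf n$ be a unit normal to the triad. Up to a phase, $h_j=2^{-1/2}(\mathbf n+i\sigma_jk_j\times\mathbf n/|k_j|)$. Only the terms of the determinant with exactly one column $\mathbf n$ survive. As $k_1\times k_2=k_2\times k_3=k_3\times k_1$, they add up to \eqref{vol}. Positivity follows from the strict triangle inequality.
\end{proof}

\subsection{The group of phases}
For a line $\ell$, let $G_\ell$ be the closure of $\{e^{D\cL}:D\in\R\}$ acting on the modes with wave vector in $\ell$. It is a closed subgroup of a countable product of circles. Set $G=\prod_\ell G_\ell$, a compact abelian group with Haar probability measure $dg$. Each $g\in G$ maps real fields to real fields and preserves $|\hat U(k)|$ for every $k$. Hence $G$ acts isometrically and strongly continuously on every $H^m$.

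Each mode $\phi$ defines a nontrivial character $\theta$ of $G$ by $g\phi=\theta(g)\phi$. Two products of such characters on the same line coincide if and only if the corresponding sums of frequencies do. Characters on different lines are independent under $dg$.

\begin{Lemma}\label{le-kron}
For almost every torus and every $D_0\in\R$, the set $\{e^{D\cL}:D\ge D_0\}$ is dense in $G$.
\end{Lemma}

\begin{proof}
A closed subsemigroup of a compact group is a group, so it suffices to treat $D\in\R$. By duality we must show that a character of $G$ which is trivial on all $e^{D\cL}$ is trivial. Since $\Omega(r)^{\pm1}=\frac12(\sqrt{r^2+4}\pm r)$, an integer combination of frequencies on the line through the primitive vector $Am$ has the form
\[
f_m(A)=(\e\cdot Am)\Big(a_m|Am|+\sum_{j\ge1}b_{m,j}\sqrt{j^2|Am|^2+4}\Big)
\]
with rational coefficients, finitely many of them nonzero. It is enough to prove that, for almost every $A$, a finite sum $\sum_mf_m(A)$ over pairwise non-parallel $m$ vanishes only if all the coefficients do. There are countably many such sums, and each is real analytic on the connected set where all its $Am$ are nonzero. So we need only consider a sum that vanishes identically.

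Choose $A$ such that all $\e\cdot Am$ are nonzero and the numbers $j|Am|$ are distinct, and replace $A$ by $tA$, $t>0$. The square roots then have distinct branch points $t=\pm2i/(j|Am|)$, which forces all $b_{m,j}=0$. By continuity we may now take $A=\e\otimes y$, and obtain $\sum_ma_m(y\cdot m)|y\cdot m|=0$ for all $y\in\R^d$. At a generic point of the hyperplane $y\cdot m=0$, the function $(y\cdot m)|y\cdot m|$ is not $C^2$, while all the other terms are smooth. Hence $a_m=0$.
\end{proof}

\subsection{Auxiliary estimates}
The first estimate expresses the stability of smooth solutions.

\begin{Lemma}\label{le-stab}
Let $\alpha\ge1$ and $\|U\|_{H^4}\le M$. Then
\[
\langle F(U+Z)-F(U),Z\rangle_{H^3}\le C_M\big(\|Z\|_{H^3}^2+\|Z\|_{H^3}^4\big).
\]
\end{Lemma}

\begin{proof}
Let $j$ be the curl of the magnetic part of $Z$. Apply $\partial^\beta$, $|\beta|\le3$, and integrate the outer curl of the Hall term by parts. The terms in which two factors $\partial^\beta j$ appear vanish, because $(\partial^\beta j\times b)\cdot\partial^\beta j=0$ for any $b$. The product estimates in $H^2$ and $H^3$ bound all the remaining nonlinear terms by $C(M+\|Z\|_{H^3})\|Z\|_{H^3}\|Z\|_{H^4}$. Since $\langle\cA Z,Z\rangle_{H^3}\gtrsim\|Z\|_{H^4}^2$, Young's inequality concludes the proof.
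\end{proof}

Next we count triads. Let $\lambda_n=(5/4)^n$, and let $S_n$ be the set of primitive $k$ with $\lambda_n\le|k|<\lambda_{n+1}$. Define
\[
\Sigma=\Big\{(y_1,y_2,y_3)\in(\R^d)^3:\ y_1+y_2+y_3=0,\ \ 1\le|y_1|,|y_2|<\tfrac54\le|y_3|<\tfrac{25}{16}\Big\}.
\]
All triangles in the closure of $\Sigma$ are nondegenerate. An \emph{assignment of helicities} is a function $\sigma(k)=\sigma(-k)\in\{\pm1\}$ on primitive vectors.

\begin{Lemma}\label{le-count}
Given a finite family of Lipschitz functions $\Psi$ on $\Sigma$, there are an assignment of helicities and a constant $c_\Gamma>0$ with the following property. Let $\lambda=\lambda_n$. Fix one entry of a triple $(k_1,k_2,k_3)\in S_n\times S_n\times S_{n+1}$, and prescribe the helicities of the other two. Then the sum over all such triples with $k_1+k_2+k_3=0$ satisfies
\begin{equation}\label{count}
\sum\Psi\Big(\frac{k_1}\lambda,\frac{k_2}\lambda,\frac{k_3}\lambda\Big)=\frac{c_\Gamma}4\lambda^d\int\Psi\,dy+O(\lambda^{d-\frac15}).
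\end{equation}
Here the integral is over the corresponding slice of $\Sigma$, parametrized by either free entry $y$.
\end{Lemma}

\begin{proof}
Call the fixed entry $k$, and the other two $l$ and $-k-l$. We first ignore helicities. With the M\"obius function $\mu_0$, the indicator that $l$ and $k+l$ are primitive is
\[
\sum_{i,j\ge1}\mu_0(i)\mu_0(j)\mathbf 1_{l\in i\Gamma}\mathbf 1_{k+l\in j\Gamma}.
\]
As $k$ is primitive, only coprime $i,j$ contribute, and for those $l$ runs over a coset of $ij\Gamma$. If $i,j\le\lambda^{1/4}$, the sum of $\Psi$ over this coset is
\[
\frac{(\lambda/ij)^d}{|\det A|}\int\Psi\,dy+O\big((\lambda/ij)^{d-1}\big),
\]
since the boundary of the slice lies in four spheres. These errors add up to $O(\lambda^{d-1}\log^2\lambda)$. By the divisor bound, the terms with $i>\lambda^{1/4}$ contribute at most
\[
C\lambda^{\frac1{20}}\sum_{i>\lambda^{1/4}}(\lambda/i)^d\lesssim\lambda^{d-\frac15},
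\]
and likewise for $j$. Completing the series for the main term, we obtain \eqref{count} without the factor $\frac14$, where
\[
c_\Gamma=|\det A|^{-1}\prod_{q\ \mathrm{prime}}(1-2q^{-d})>0.
\]

Now choose the helicities independently and uniformly for each pair $\pm l$. The two free entries lie on different lines, so the expected value of the sum acquires the factor $\frac14$. The sum depends on $O(\lambda^d)$ signs, and changing one of them changes it by $O(1)$. By the bounded differences inequality \cite{Mc}, a deviation larger than $\lambda^{d-1/5}$ has probability at most $2\exp(-c\lambda^{d-2/5})$. There are $O(\lambda_n^d)$ sums for each $n$, so the Borel--Cantelli lemma provides the assignment.
\end{proof}

\bigskip

\section{The averaged cascade}
\label{sec-cascade}

For $g\in G$ put $F_g(V)=g^{-1}F(gV)$. In this section we study the averaged equation
\begin{equation}\label{avg}
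V_t=\int_GF_g(V)\,\rho_t(g)\,dg,
\end{equation}
where $\rho_t$ is a family of probability densities on $G$. The torus is arbitrary.

On $\Sigma$ write $r_j=|y_j|$, let $\Delta_0$ be the area of the triangle, and set
\[
J=r_1r_2r_3\,\Delta_0^{\,d-3}.
\]
We fix the assignment of helicities given by Lemma \ref{le-count} for the functions
\begin{equation}\label{Psi}
\frac{r_1(r_3\pm r_2)}J,\qquad\frac{r_2(r_3\pm r_1)}J,\qquad\frac{r_3(r_1+r_2)}J .
\end{equation}
For primitive $k$ we call $\phi_k=\phi_k^{\sigma(k)}$ the \emph{active} mode and $\phi_k^{-\sigma(k)}$ its \emph{mirror}. We write $z_k=\langle V,\phi_k\rangle$, so that $z_{-k}=\bar z_k$. The profile to be carried from shell to shell is
\[
w_k=\lambda_n^{-2}|k|^{2-d},\qquad k\in S_n.
\]
Primitive vectors are equidistributed with positive density, so
\begin{equation}\label{wbar}
\bar w_n:=\sum_{k\in S_n}w_k\longrightarrow\bar w\in(0,\infty).
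\end{equation}

\begin{Theorem}\label{thm-step}
Let $1\le\alpha<1+\frac d4$ and let $n$ be large. Suppose that $V_0$ is smooth and
\begin{equation}\label{hyp}
|z_k(0)|^2\ge Ew_k\quad\text{for all }k\in S_n,\qquad E\ge n^5\lambda_n^{-2s_\alpha}.
\end{equation}
Then there are a time $0<T_n\le\lambda_n^{-2\alpha}$, probability densities $\rho_t(g)$ continuous on $[0,T_n]\times G$, and a solution $V\in\bigcap_mC^1([0,T_n];H^m)$ of \eqref{avg} with $V(0)=V_0$, such that
\begin{align}
|z_k(T_n)|^2&\ge(1-5n^{-2})Ew_k&&\text{for }k\in S_{n+1},\label{out}\\
\sum_{k\in S_n\cup S_{n+1}}|z_k(t)|^2&\ge(1-4n^{-2})E\min(\bar w_n,\bar w_{n+1})&&\text{for }0\le t\le T_n.\label{during}
\end{align}
\end{Theorem}

The proof takes three lemmas. The first produces densities with prescribed third moments, the second identifies the averaged equation, and the third computes its energy transfer.

Write $\lambda=\lambda_n$ and $P=S_n\cup S_{n+1}$. For $k\in P$ let $\theta_k$ be the character of $\phi_k$. Then $\theta_{-k}=\bar\theta_k$, and the mirror of $\phi_k$ has character $\theta_{-k}$. We call a probability density on $G$ \emph{admissible} if it is a linear combination of products of the $\theta_k$, $k\in P$, with at most one factor from each line.

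\begin{Lemma}\label{le-moment}
Let $f_1,f_2,f_3:P\to\mathbb C$ have modulus at most one, and let $f=f_1\otimes f_2\otimes f_3$. There is an admissible density $\rho$, depending continuously on the $f_j$, such that for $k_1,k_2,k_3\in P$ on distinct lines
\[
\int_G\theta_{k_1}\theta_{k_2}\theta_{k_3}\,\rho\,dg=12^{-3}\sum_{\pi}\Big(f(k_\pi)+\overline{f(-k_\pi)}\Big).
\]
Here $k_\pi$ runs over the six orderings of $(k_1,k_2,k_3)$.
\end{Lemma}

\begin{proof}
Let $\zeta_1,\zeta_2$ be independent and uniform on the unit circle, and let $\zeta_3=\overline{\zeta_1\zeta_2}$. Put
\[
x_k=\frac1{12}\sum_{j=1}^3\Big(\zeta_jf_j(k)+\overline{\zeta_jf_j(-k)}\Big),
\]
so that $x_{-k}=\bar x_k$ and $|x_k|\le\frac12$. The Riesz product
\[
\prod_{\{k,-k\}\subset P}\big(1+\bar x_k\theta_k+x_k\bar\theta_k\big)
\]
is an admissible density. Under it the lines are independent and $\theta_k$ has mean $x_k$; here we use that $\theta_k$ and $\theta_k^2$ are nontrivial. Let $\rho$ be its expectation in $\zeta$. The third moment is then the expectation of $x_{k_1}x_{k_2}x_{k_3}$. Among the products of three factors $\zeta_j^{\pm1}$, only $\zeta_1\zeta_2\zeta_3$ and its conjugate have nonzero mean. This gives the formula.
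\end{proof}

The triads that we retain are
\[
\cT=\big\{(k_1,k_2,k_3)\in S_n\times S_n\times S_{n+1}:\ k_1+k_2+k_3=0,\ \ \sigma(k_1)=1,\ \ \sigma(k_2)=-1\big\}.
\]
For $\tau\in\cT$ let $\sigma_\tau=\sigma(k_3)$ and $J_\tau=J(\tau/\lambda)$. Let $v_\tau$ be the determinant in Lemma \ref{le-triad}, which is invariant under cyclic permutations. For an entry $k$ of $\tau$, let $c_\tau(k)$ be the coefficient in \eqref{coef} after the cyclic permutation that puts $k$ first. We set $a_\tau(k)=-\sigma_\tau c_\tau(k)/J_\tau$. With $r_j=|k_j|/\lambda$, formula \eqref{coef} gives, up to errors $O(1)$,
\begin{equation}\label{a}
\begin{split}
a_\tau(k_1)&=-\lambda^2\frac{r_1(r_3+\sigma_\tau r_2)}{J_\tau},\qquad a_\tau(k_2)=-\lambda^2\frac{r_2(r_3-\sigma_\tau r_1)}{J_\tau},\\
a_\tau(k_3)&=\lambda^2\frac{r_3(r_1+r_2)}{J_\tau}.
\end{split}
\end{equation}

\begin{Lemma}\label{le-ode}
There is $c_0>0$, independent of $n$, with the following property. Let $m_k(t)$, $k\in P$, be continuous functions with $|m_k|\le1$ and $m_{-k}=\bar m_k$. Then there is a continuous family of admissible densities for which \eqref{avg} splits into three independent parts:
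\begin{itemize}
\item[(i)] the active amplitudes with $k\in P$ satisfy
\begin{equation}\label{ode}
\frac d{dt}\bar z_k=-\gamma_k\bar z_k+c_0\,m_k\sum_{\tau\ni k}a_\tau(k)\prod_{l\in\tau,\ l\ne k}m_lz_l;
\end{equation}
\item[(ii)] their mirrors satisfy a closed system of ordinary differential equations along which the sum of the squared moduli does not increase;
\item[(iii)] the amplitude $z$ of any other mode $\phi$ satisfies $\dot z=-\langle\cA\phi,\phi\rangle z$.
\end{itemize}
\end{Lemma}

\begin{proof}
For helicities $(1,-1,\sigma)$, the quantity $|v|$ in \eqref{vol} is a smooth positive function of $(r_1,r_2,r_3)$ on the closure of $\Sigma$, and so is $J$. Hence there is a real even function $\chi_\sigma\in C_c^\infty((\R^d)^3)$, supported in $|y_1+y_2+y_3|<1$, which equals $-\sigma/(J|v|^2)$ on $\Sigma$. For $(k_1,k_2,k_3)\in S_n\times S_n\times S_{n+1}$ with $\sigma(k_1)=1$ and $\sigma(k_2)=-1$, define
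\[
M(k_1,k_2,k_3)=\chi_{\sigma(k_3)}\Big(\frac{k_1}\lambda,\frac{k_2}\lambda,\frac{k_3}\lambda\Big)\,\overline{\det(h_1,h_2,h_3)}\;m_{k_1}m_{k_2}m_{k_3},
\]
where $h_j=h_{k_j}^{\sigma(k_j)}$. Set $M=0$ elsewhere on $P^3$. Note that $\overline{M(-\,\cdot)}=M$.

Write $\chi_{\pm1}$ as Fourier integrals and expand the determinant. This represents $M$ as an integral of products $f_1\otimes f_2\otimes f_3$ with $|f_j|\le1$, against a positive measure whose mass is finite and independent of $n$ and $m$. Average the densities of Lemma \ref{le-moment} against the normalized measure. We obtain an admissible $\rho_t$, continuous in $t$, such that on distinct lines
\begin{equation}\label{third}
\int_G\theta_{k_1}\theta_{k_2}\theta_{k_3}\,\rho_t\,dg=c_0\sum_\pi M(k_\pi).
\end{equation}

Consider first the quadratic term. Passing from $Q$ to its average multiplies $\int Q(\phi_2,\phi_3)\cdot\phi_1\,dx$ by the mean of the product of the three characters. The three modes lie on distinct lines. By admissibility, the mean vanishes unless each character is one of the $\theta_k$, $k\in P$. For $j\ge2$ and $|k|\ge1$ we have
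\[
j\Omega(j|k|)>\Omega(|k|),
\]
and in the case of \eqref{HMHD} also $j/\Omega(j|k|)<1<\Omega(|k|)$ for $j\ge1$. So the only modes on the line of $k$ with character $\theta_{\pm k}$ are the active modes at $\pm k$ and their mirrors.

Take three such modes, with wave vectors $k_1+k_2+k_3=0$. Their weight is \eqref{third} evaluated at $(\pm k_1,\pm k_2,\pm k_3)$, with a minus sign for each mirror. If the signs are not all equal, these three vectors add up to $\pm2k_j$ for some $j$, and the weight vanishes by the support of $\chi_\sigma$. Thus active modes interact only with active modes, and mirrors only with mirrors. An active triad has nonzero weight only if it is a reordering of some $\tau\in\cT$. In that case
\[
c_0M(\tau)\,v_\tau c_\tau(k)=c_0\,a_\tau(k)\,m_{k_1}m_{k_2}m_{k_3},
\]
which gives the quadratic term of \eqref{ode}. An average of the fields $g^{-1}Q(gV,gV)$ conserves energy, and therefore so does its mirror part.

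Consider now $\cA$. Its only off-diagonal entries couple a whistler to the cyclotron wave with the same wave vector and helicity. If this wave vector is $jk$ with $k$ primitive, the entry is multiplied by the mean of a character of frequency $\pm j(\e\cdot k)(\Omega+\Omega^{-1})(j|k|)$. This is larger in modulus than the frequency of $\phi_k$, so the mean vanishes. Hence the average of $\cA$ is its diagonal part.
\end{proof}

\begin{Lemma}\label{le-balance}
There is $c_1>0$ such that $\beta_k:=\sum_{\tau\ni k}a_\tau(k)$ satisfies
\[
\beta_k=\mp c_1\lambda^{2d+2}\,w_k\,\big(1+O(\lambda^{-\frac15})\big),
\]
with the minus sign for $k\in S_n$ and the plus sign for $k\in S_{n+1}$.
\end{Lemma}

\begin{proof}
On a slice of $\Sigma$ with $y_3$ fixed, bipolar coordinates give
\[
dy=c_d\,J\,r_3^{1-d}\,dr_1dr_2,\qquad c_2=1,\quad c_3=2\pi,
\]
for functions of $(r_1,r_2)$, and similarly for the other slices. We apply Lemma \ref{le-count} to \eqref{a}. The errors $O(1)$ in \eqref{a} contribute only $O(\lambda^d)$. Put $c'=c_\Gamma c_d/4$. Up to $O(\lambda^{d+2-1/5})$, for $k=k_3\in S_{n+1}$ we get
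\[
\beta_k=c'\lambda^{d+2}r_3^{2-d}\int_1^{\frac54}\!\!\int_1^{\frac54}(r_1+r_2)\,dr_1dr_2=\frac9{64}\,c'\lambda^{d+2}r_3^{2-d}.
\]
For $k=k_1\in S_n$ both values of $\sigma_\tau$ occur, and the terms linear in $\sigma_\tau$ cancel. Hence
\[
\beta_k=-2c'\lambda^{d+2}r_1^{2-d}\int_1^{\frac54}\!\!\int_{\frac54}^{\frac{25}{16}}r_3\,dr_3dr_2=-\frac{25}{16}\cdot\frac9{64}\,c'\lambda^{d+2}r_1^{2-d}.
\]
The case $k=k_2$ is the same. Finally $r_1^{2-d}=\lambda^dw_{k_1}$ and $r_3^{2-d}=\frac{25}{16}\lambda^dw_{k_3}$, so the two constants agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-step}]
Let $\delta=n^{-2}$ and define
\[
\varrho^2=\frac{E\lambda^{-d}}8,\qquad \Upsilon=\frac{c_0c_1\lambda^{2d+2}\varrho^3}{(1-2\delta)E}\sim\lambda^{2+\frac d2}E^{\frac12},\qquad T_n=\frac{\log(2n)}\Upsilon .
\]
We have $2\varrho^2\le Ew_k$ on $P$. By \eqref{hyp}, $T_n\lesssim\lambda^{-2\alpha}n^{-5/2}\log n$. Together with \eqref{gamma}, this gives for large $n$
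\begin{equation}\label{damp}
T_n\le\lambda^{-2\alpha},\qquad e^{-2\gamma_kT_n}\ge1-\delta\quad(k\in P).
\end{equation}
Put $f(t)=\tanh^2(\Upsilon t)$, so that $f(T_n)\ge1-\delta$, and
\[
\varrho_k(t)=\varrho\sech(\Upsilon t)\ \ \text{for }k\in S_n,\qquad \varrho_k(t)=\varrho\tanh(\Upsilon t)\ \ \text{for }k\in S_{n+1}.
\]
We shall choose $m_k$ so that $m_kz_k=\varrho_k$. Multiplying \eqref{ode} by $z_k$ shows that the phase of $z_k$ should then be constant and that $y_k=|z_k|^2$ should solve
\begin{equation}\label{y}
\dot y_k+2\gamma_ky_k=2c_0\beta_k\varrho^3\sech^2(\Upsilon t)\tanh(\Upsilon t)=\mp\eta_kEw_k\dot f,\qquad y_k(0)=|z_k(0)|^2.
\end{equation}
By Lemma \ref{le-balance}, the constants $\eta_k$ defined by the last equality lie in $[1-3\delta,1-\delta]$ for large $n$.

We now \emph{define} $y_k$ by the linear equation \eqref{y}. By \eqref{hyp} and \eqref{damp}, on $[0,T_n]$ we have
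\begin{equation}\label{lower}
\begin{aligned}
y_k&\ge Ew_k\big(e^{-2\gamma_kT_n}-\eta_kf\big)\ge(1-\delta)Ew_k(1-f),&&k\in S_n,\\
y_k&\ge e^{-2\gamma_kT_n}\eta_kEw_kf\ge(1-4\delta)Ew_kf,&&k\in S_{n+1}.
\end{aligned}
\end{equation}
In particular $y_k\ge\varrho_k^2$. Write $z_k(0)=|z_k(0)|\xi_k$ with $|\xi_k|=1$ and $\xi_{-k}=\bar\xi_k$, and set
\[
z_k(t)=\xi_k\sqrt{y_k(t)},\qquad m_k(t)=\frac{\varrho_k(t)}{z_k(t)}.
\]
Then $|m_k|\le1$. Also $m_{-k}=\bar m_k$, since $\cT=-\cT$ gives $\beta_{-k}=\beta_k$. If $z_k(0)=0$, then $k\in S_{n+1}$ and $y_k$ is $t^2$ times a smooth positive function. So in all cases $z_k$ and $m_k$ are smooth on $[0,T_n]$. By \eqref{y}, the $z_k$ solve \eqref{ode}.

Take the densities of Lemma \ref{le-ode} for these $m_k$. Parts (ii) and (iii) of that lemma determine the remaining amplitudes on all of $[0,T_n]$, and the resulting $V$ has the stated regularity. The bounds \eqref{out} and \eqref{during} follow from \eqref{lower} and $f(T_n)\ge1-\delta$.
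\end{proof}

\bigskip

\section{Blow-up and sharpness}
\label{sec-blowup}

We first pass from the averaged equation to the exact one.

\begin{Lemma}\label{le-switch}
Let $1\le\alpha<2$. Let $V\in\bigcap_mC^1([0,T'];H^m)$ solve \eqref{avg} with continuous densities, and let $\delta>0$.
\begin{itemize}
\item[(a)] There is a step function $g:[0,T']\to G$, equal to the identity near $t=0$, such that the solution of
\begin{equation}\label{switched}
W_t=F_{g(t)}(W),\qquad W(0)=V(0),
\end{equation}
is smooth in space on $[0,T']$ and satisfies $\sup_t\|W-V\|_{H^3}\le\delta$.
\item[(b)] Suppose the torus is as in Lemma \ref{le-kron}, and let $0<q<1$. Then the same conclusion holds for some $g(t)=e^{D(t)\cL}$, where $D(t)=\int_0^tK$, $0\le K\in C_c^\infty(0,T')$, and
\[
|\operatorname{supp}K|+\int K^q\,dt\le\delta.
\]
\end{itemize}
\end{Lemma}

\begin{proof}
The map $(t,g)\mapsto F_g(V(t))$ is continuous from the compact set $[0,T']\times G$ to $H^7$. Divide $[0,T']$ into short intervals. On each of them, approximate the integral in \eqref{avg} at the left endpoint by a finite convex combination of values $F_{g_i}(V)$. Let $g(t)$ take the value $g_i$ on the corresponding fraction of the interval. Given $\iota>0$, we can arrange in this way that
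\begin{equation}\label{R}
R(t):=\int_0^t\big(F_{g(t')}(V)-V_t\big)\,dt'\quad\text{satisfies}\quad\sup_t\|R(t)\|_{H^7}\le\iota .
\end{equation}
The integrand is bounded uniformly in $g$. So \eqref{R} persists, with $2\iota$, if $g(t)$ is changed on a set of sufficiently small measure. In particular we can make $g$ the identity near $0$.

In case (b), Lemma \ref{le-kron} allows us to choose the successive values of $g$ as $e^{D_i\cL}$ with $0=D_0<D_1<D_2<\cdots$. We join the $D_i$ by smooth monotone transitions of length $h$. This changes $g$ on a set of measure $O(h)$ and gives $\int K^q\,dt=O(h^{1-q})$, with constants depending on the $D_i$. We then take $h$ small.

In both cases \eqref{switched} is locally solvable. Indeed, $gW$ solves \eqref{abstract} in case (b), and it solves \eqref{abstract} with $K=0$ between the jumps in case (a). Let $Y=V+R$ and $Z=W-Y$. Since $Y_t=F_g(V)$,
\[
Z_t=\big(F_g(Y+Z)-F_g(Y)\big)+\big(F_g(Y)-F_g(V)\big),\qquad Z(0)=0.
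\]
The last bracket is $O(\iota)$ in $H^3$, because $F$ is locally Lipschitz from $H^7$ to $H^3$. As $g$ is an isometry of every $H^m$, Lemma \ref{le-stab} gives
\[
\frac d{dt}\|Z\|_{H^3}^2\le C\big(\|Z\|_{H^3}^2+\|Z\|_{H^3}^4+\iota^2\big),
\]
with $C$ depending on $V$ but not on $g(\cdot)$. For small $\iota$ it follows that $\|Z\|_{H^3}\le C'\iota$ as long as $W$ exists. Hence $W$ exists and is smooth in space on $[0,T']$, and it is $\delta$-close to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $N$ be large, and put
\[
E_N=N^6\lambda_N^{-2s_\alpha},\qquad\tilde b=\Big(1+\frac1N\Big)\sum_{k\in S_N}\sqrt{E_Nw_k}\;h_k^{\sigma(k)}e^{ik\cdot x}.
\]
The field $\tilde b$ is real and divergence free. By \eqref{wbar}, as $N\to\infty$,
\[
\|\tilde b\|_2^2=(1+o(1))E_N\bar w,\qquad\|\tilde b\|_{H^s}\lesssim N^3\lambda_N^{s-s_\alpha}\to0.
\]
The Fourier coefficients of $(u_0,b_0)$ decay faster than any power, and the normalizing factor in \eqref{whistler} is $1+O(\lambda_N^{-2})$. So for large $N$ the data $U(0)=(u_0,b_0+\tilde b)$ satisfy
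\begin{equation}\label{ind}
|\langle U(t_n),\phi_k\rangle|^2\ge E_nw_k\qquad\text{for all }k\in S_n
\end{equation}
with $n=N$ and $t_N=0$. Define $E_{n+1}=(1-6n^{-2})E_n$. Then
\[
E_n\ge(1-O(N^{-1}))E_N\ge n^5\lambda_n^{-2s_\alpha}\qquad(n\ge N),
\]
since $s_\alpha>0$ and the right side decreases in $n$ for large $n$.

Suppose that $K$ and a smooth solution $U$ have been constructed on $[0,t_n]$, and that \eqref{ind} holds. Apply Theorem \ref{thm-step} with $V_0=U(t_n)$ and $E=E_n$. Then apply Lemma \ref{le-switch}(b) with $q=1-\frac1n$ and a small $\delta\le2^{-n}$. On $[t_n,t_{n+1}]$, where $t_{n+1}=t_n+T_n$, we use the pulses given by that lemma. The solution of \eqref{abstract} there is
\[
U(t_n+t)=e^{D(t)\cL}W(t),
\]
and its amplitudes have the same moduli as those of $W$. If $\delta$ is small enough, \eqref{out} yields \eqref{ind} for $n+1$, and \eqref{during} yields
\begin{equation}\label{always}
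\sum_{k\in S_n\cup S_{n+1}}|\langle U(t),\phi_k\rangle|^2\ge E_{n+1}\min(\bar w_n,\bar w_{n+1}),\qquad t_n\le t\le t_{n+1}.
\end{equation}

The times $t_n$ increase to a limit $T\le\sum_{n\ge N}\lambda_n^{-2\alpha}$, which is less than $\varepsilon$ for large $N$. The function $K$ vanishes near each $t_n$, so $K$ and $U$ are smooth on $[0,T)$. If $0<p\le1-\frac1n$, the $n$-th step contributes at most $2^{-n}$ to $\int K^p\,dt$. Hence $K\in L^p(0,T)$ for all $p<1$.

Finally, \eqref{whistler} gives
\[
|\langle U,\phi_k\rangle|\le|\hat b(k)|+|k|^{-1}|\hat u(k)|,
\]
and $\|u\|_2$ is bounded by \eqref{energy}. Letting $n\to\infty$ in \eqref{always}, we see that the left side of \eqref{escape} is at least $(1-O(N^{-1}))E_N\bar w$. For large $N$ this exceeds $(1-\varepsilon)\|\tilde b\|_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-reset} and Corollary \ref{cor}]
For \eqref{EMHD}, repeat the preceding proof with Lemma \ref{le-switch}(a) in place of (b); this needs no condition on the torus. On each step the field $g(t)W(t)$ solves the equation with $K=0$ between finitely many jumps. At a jump it is multiplied by an element of $G$, which preserves every $|\hat b(k)|$.

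For \eqref{HMHD}, let $G_0$ be the group associated with \eqref{EMHD}. We use the group $\{\pm1\}\times G_0$, acting by $(u,b)\mapsto(\pm u,gb)$, with the uniform measure on the first factor. This action preserves $|\hat u(k)|$ and $|\hat b(k)|$ separately, and it commutes with $\cA$. In the trilinear form $\int Q(U,U)\cdot U'\,dx$, every term other than the Hall term contains an odd number of velocity factors, and therefore averages to zero. The averaged system thus consists of the heat equation for $u$ and the averaged electron MHD for $b$. Theorem \ref{thm-step} applies to the latter. The proof of Lemma \ref{le-switch}(a) uses only that the group is compact and acts isometrically and strongly continuously on each $H^m$. The same induction therefore proves the theorem.

For the corollary, take the pair $(u,b)$ just constructed. Neither $\Phi$ nor the energy changes at the times $\tau_j$. By \eqref{energy}, the energy is nonincreasing and $\int_0^T\cD\,dt<\infty$. Applying \eqref{gron} on each interval $[\tau_j,\tau_{j+1}]$ shows that $\Phi$ is bounded on $[0,T)$. On the other hand, $\|b(t)\|_{H^r}\to\infty$ for every $r>0$.
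\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
The term $K\cL$ drops out of the $H^m$ energy estimate. After the cancellation used in Lemma \ref{le-stab}, the contribution of the Hall term at order $m$ is bounded by
\[
\sum_{i=1}^m\int|\nabla^ib||\nabla^{m+1-i}b||\nabla^{m+1}b|\,dx\lesssim\|\nabla b\|_4\|\nabla^mb\|_2\|\nabla^{m+1}b\|_4,
\]
by the Gagliardo--Nirenberg inequality. If $\alpha\ge1+\frac d4$, the embedding $H^{d/4}\subset L^4$ bounds this by $C\cD^{1/2}\|b\|_{H^m}\|b\|_{H^{m+\alpha}}$. For $d=2$, after the usual cancellations, the other nonlinear terms are bounded by
\[
\sum_{i=1}^m\int|\nabla^iU||\nabla^{m+1-i}U||\nabla^mU|\,dx\lesssim\|\nabla U\|_2\|\nabla^mU\|_4^2\lesssim\cD^{\frac12}\|U\|_{H^m}\|U\|_{H^{m+1}}.
\]
Lower orders are treated in the same way. In each of the three cases, Young's inequality and the dissipation give
\[
\frac d{dt}\|U\|_{H^m}^2\le C\cD\,\|U\|_{H^m}^2.
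\]
This implies \eqref{gron}. Resets do not change $\|U\|_{H^m}$, and $\cD$ is integrable by \eqref{energy}, so all Sobolev norms remain bounded.
\end{proof}

\end{document}
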